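\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[Kazhdan--Lusztig multiplicities for all reductive $p$-adic groups]
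{Geometric models for graded Hecke algebras and Kazhdan--Lusztig multiplicities for all
reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc G$ be any connected reductive group over any non-archi\-me\-dean local field $F$. We prove
that the multiplicities of irreducible $\mc G(F)$-representations in standard representations are
given by the local intersection cohomology of orbit closures in a graded piece of a complex reductive
Lie algebra. Previously this required the hypothesis that a certain twisted graded Hecke algebra
arises from a cuspidal local system.

We remove that hypothesis in two steps. At a fixed central character, the parameters of the algebra
can be replaced by geometric ones without changing the module category or its standard modules.
Further, every 2-cocycle is realized by a disconnected complex group. The resulting variety belongs to
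an auxiliary group: no local Langlands correspondence is used or constructed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Grothendieck group of finite length representations of a reductive $p$-adic group $\mc G(F)$ has
two natural bases, the irreducible and the standard representations. Zelevinsky \cite{Zel} and Vogan
\cite{Vog} conjectured that the transition matrix is computed by intersection cohomology. The most
general approach so far combines two results.
\begin{itemize}
\item The representations with a fixed cuspidal support form a category of modules over a twisted
graded Hecke algebra $\HH_\tau$ \cite{SolEnd}.
\item The multiplicity formula holds for the algebras $\HH(G,M,q\mc E,r)$ built from cuspidal local
systems, which we call \emph{geometric}. This is due to Lusztig \cite{Lus2} for connected complex
groups $G$, and to Solleveld \cite{SolKL} in general.
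\end{itemize}
Hence the formula holds for $\mc G(F)$ whenever $\HH_\tau$ is geometric \cite[Theorem 5.2]{SolKL}.
It is expected there that this hypothesis is always met, but there are two obstacles.

The first is the parameters of $\HH_\tau$. Lusztig conjectured that they also occur for unipotent
representations. Solleveld \cite{SolPar} proved that for most simple groups, leaving open types $E_7$
and $E_8$ and the quaternionic forms of classical groups. Ohara \cite{Oha} proved a version for tame
groups when $p$ does not divide the order of the Weyl group. The second obstacle is the 2-cocycle in
$\HH_\tau$. Nontrivial cocycles occur already in depth zero \cite{AFO}. They have been matched with
geometry for particular families: those of \cite[Theorem E]{SolKL} and the non-singular depth-zero
blocks \cite{SX}, see also \cite{Mis}. The recent papers \cite{Bal} on $GL_n$ and \cite{Ciu} on Jantzen
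filtrations concern algebras that are already geometric.

In this paper we prove the multiplicity formula without any hypothesis.\\

\textbf{Main results.}

Let $G$ be a complex reductive group, possibly disconnected. For $\sigma\in\mf g$ semisimple and $r>0$,
the group $Z_G(\sigma)$ has finitely many orbits on
\[
\mf g^{\sigma,-r}=\{y\in\mf g:[\sigma,y]=-2ry\}.
\]
If $q_F$ is the order of the residue field of $F$ and $r=\log(q_F)/2$, this is a variety of unramified
Langlands parameters with values in $G$. A cuspidal quasi-support $(M,\mc C_v^M,q\mc E)$ for $G$ gives
a semisimple complex $K_{\sigma,-r}$ on $\mf g^{\sigma,-r}$, equivariant for
$C=Z_G(\sigma)\times\C^\times$. Let $\Xi$ be the set of pairs $(\mc O,\mc L)$, consisting of an orbit
and an irreducible equivariant local system on it, such that a shift of $\IC(\mc O,\mc L)$ is a summand
of $K_{\sigma,-r}$.

\begin{thmintro}\label{thm:A}
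\textup{(see Theorem \ref{thm:padic})}\\
Let $F$ be any non-archimedean local field, $\mc G$ any connected reductive $F$-group and $\omega$ any
irreducible supercuspidal representation of a Levi subgroup. Let $\Rep_{\rm fl}(\mc G(F))^\omega$ be the
category of finite length representations whose irreducible subquotients have cuspidal support $\omega$.
For $r=\log(q_F)/2$ there exist $G$, $(M,\mc C_v^M,q\mc E)$ and $\sigma$ with the following properties.
\enuma{
\item $\Rep_{\rm fl}(\mc G(F))^\omega$ is equivalent to the category of finite dimensional modules over
$\End^*_{\mc D^b_C(\mf g^{\sigma,-r})}(K_{\sigma,-r})/(\mathbf r+r)$ with generalized central character
$(\sigma,-r)$. Here $\mathbf r$ is the equivariant parameter of $\C^\times$.
\item Its standard representations $E(\mc O,\mc L)$ and their irreducible quotients $\pi(\mc O,\mc L)$
are parametrized by $\Xi$, and
\[
\big[E(\mc O,\mc L):\pi(\mc O',\mc L')\big]=
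\sum\nolimits_i\big[\mc H^i\big(\IC(\mc O',\mc L')\big)\big|_{\mc O}:\mc L\big].
\]
}
\end{thmintro}

Theorem \ref{thm:A} falls short of Vogan's conjecture in one respect. That conjecture presupposes a
local Langlands correspondence, which is not available in general, and it takes $G$ from the L-group of
$\mc G$. Our $G$ is constructed from $\HH_\tau$, and we do not identify it with a centralizer in the
dual group. We do not prove Lusztig's conjecture on the parameters either. The next result makes it
unnecessary.

\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:hecke})}\\
Let $\HH$ be a twisted graded Hecke algebra as in Paragraph \ref{par:algebras}, with any 2-cocycle and
any positive real parameters $k$. On components of type $F_4$, assume that
$k(\mathrm{short})/k(\mathrm{long})\in\{\frac14,\frac12,1,2\}$.

Then the category of finite dimensional $\HH$-modules with a given real generalized central character is
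equivalent to such a category for a geometric algebra. The equivalence matches standard modules and
tempered modules.
\end{thmintro}

By \cite{SolPar}, the condition on $F_4$ holds for every $\HH_\tau$. The 2-cocycles can be handled
without fixing a central character.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:cocycle} and Corollary \ref{cor:literal})}\\
A twisted graded Hecke algebra as in Paragraph \ref{par:algebras} is geometric as soon as its parameters
are of geometric type, whatever its 2-cocycle. In particular, the hypothesis of
\cite[Theorem 5.2]{SolKL} holds in every Bernstein block that satisfies Lusztig's conjecture.
\end{thmintro}

The proof of Theorem \ref{thm:B} starts from a description of a graded Hecke algebra as the algebra of
operators on a polynomial ring that preserve one principal ideal. This is a variant of the residue
construction of Ginzburg, Kapranov and Vasserot \cite{GKV}. It shows that the completion at a point
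$\lambda$ depends only on the roots with $\alpha(\lambda)=0$ or $\alpha(\lambda)=k_\alpha$. These two sets
also organize the work of Kriloff and Ram \cite{KR}, and related presentations of completions appear in
\cite{VV,Web}. The main work is to follow the Langlands classification when the parameters, or even the
root system, are changed.

In type $B_n$ we deform the parameter to one coming from a spin group. For tempered modules, such
deformations and the role of spin groups go back to Opdam--Solleveld \cite{OS} and Ciubotaru--Kato
\cite{CK}. Most blocks of type $G_2$ are matched with blocks of type $B_2$. Kato \cite{Kat} and Antor
\cite{Ant} have realized unequal parameter algebras on other varieties. Their standard modules are defined
geometrically and need not be those of the Langlands classification.

\section{The setup}

\subsection{Twisted graded Hecke algebras}\label{par:algebras}\

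Let $\mf a$ be a Euclidean space with complexification $\mf t$, and put $S=\mc O(\mf t)$. Let
$R\subset\mf a^*$ be a reduced crystallographic root system, which need not span $\mf a^*$. It has a Weyl
group $W\subset O(\mf a)$, a basis $\Delta$ and positive roots $R^+$. Let $k:R\to\R_{>0}$ be
$W$-invariant. The algebra $\HH^\circ=\HH(\mf a,R,k)$ is $S\otimes\C[W]$, with both factors as
subalgebras and
\begin{equation}\label{eq:cross}
N_{s_\alpha}f-s_\alpha(f)N_{s_\alpha}=k_\alpha\,\frac{f-s_\alpha(f)}{\alpha}
\qquad(\alpha\in\Delta,\ f\in S).
\end{equation}
If the $R_j$ are the irreducible components of $R$ and $\mf a_j$ is spanned by $R_j^\vee$, then
\begin{equation}\label{eq:factors}
\HH^\circ=\mc O(\mf t^W)\otimes\bigotimes\nolimits_j\HH(\mf a_j,R_j,k).
\end{equation}
Let $\Gamma\subset O(\mf a)$ be a finite group that stabilizes $\Delta$, $k$ and a lattice in $\mf a^W$.
For a 2-cocycle $\natural$ of $\Gamma$ we form the twisted graded Hecke algebra
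\[
\HH=\HH^\circ\rtimes\C[\Gamma,\natural],\qquad N_\gamma hN_\gamma^{-1}=\gamma(h)\quad(h\in\HH^\circ).
\]
All our modules are finite dimensional left modules whose $S$-weights lie in $\mf a$. For
$\lambda\in\mf a$, let $\Mod_\lambda(\HH)$ be the category of those with weights in $W\Gamma\lambda$. For
$\Mod_\lambda(\HH^\circ)$ we use $W\lambda$.

A subset $P\subset\Delta$ gives the subalgebra $\HH_P=\HH(\mf a,R_P,k)$ of $\HH^\circ$ and the cone
$\mf a_P^-=\sum_{\alpha\in P}\R_{\le0}\,\alpha^\vee$. A module is \emph{tempered} if its weights lie in
$\mf a_\Delta^-$. Let $\nu\in\mf a$ be dominant, and put
\[
P=\{\alpha\in\Delta:\alpha(\nu)=0\},\qquad\HH_\nu=\HH_P\rtimes\C[\Gamma_\nu,\natural].
\]
A \emph{standard} module is one of the form $\ind_{\HH_\nu}^{\HH}V$, where $V$ is irreducible with weights
in $\nu+\mf a_P^-$. By the Langlands classification \cite{Eve,SolSub} it has a unique irreducible
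quotient, and this sets up a bijection between standard and irreducible modules. That quotient is
tempered if and only if $\nu=0$.

\begin{lem}\label{lem:clifford}
The standard $\HH$-modules are precisely the indecomposable summands of the modules
$\ind_{\HH^\circ}^{\HH}E^\circ$, with $E^\circ$ a standard $\HH^\circ$-module.
\end{lem}
\begin{proof}
Let $V^\circ$ be an irreducible $\HH_P$-module with weights in $\nu+\mf a_P^-$. By Clifford theory
$\ind_{\HH_P}^{\HH_\nu}V^\circ$ is semisimple, and its weights lie in the same set. Every $V$ as above is
a summand of such a module. Now induce to $\HH$ and apply the Krull--Schmidt theorem, using that standard
modules are indecomposable.
\end{proof}

Two rescalings affect neither the algebra nor its standard and tempered modules. By \eqref{eq:cross} we
may multiply a $W$-orbit of roots and their parameters by one positive number, if the result is again a
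root system. By a dilation of $\mf a_j$ we may multiply $k|_{R_j}$ by a positive constant. Thus any
component of type $B_n$ or $C_n$ with $n\ge2$ can be put in the form
\begin{equation}\label{eq:Bn}
B_n(m):\qquad\mf a=\R^n,\qquad k(\pm x_i\pm x_j)=1,\qquad k(\pm x_i)=m>0.
\end{equation}

\subsection{Geometric algebras}\label{par:geometric}\

We say that $(R_j,k)$ is \emph{of geometric type} in the following cases:
\begin{itemize}
\item $R_j$ is simply laced;
\item it rescales to $B_n(m)$ with $m\in\frac14\Z$;
\item $R_j=F_4$ and $k(\mathrm{short})/k(\mathrm{long})\in\{\frac14,\frac12,1,2\}$;
\item $R_j=G_2$ and $k(\mathrm{short})/k(\mathrm{long})\in\{\frac19,\frac13,1,3\}$.
\end{itemize}
Fix $r>0$. By the tables in \cite[\S2.13]{Lus1}, in each case $\HH(\mf a_j,R_j,k)$ rescales to Lusztig's
algebra, specialized at $r$, for a cuspidal local system $\mc E_j$ on a nilpotent orbit of a Levi subgroup
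$L_j$ of a connected semisimple group $G_j$.

Indeed, constant parameters come from a maximal torus $L_j$. The groups $Sp_{2n+d(d+1)}$, $SO_{2n+d^2}$
and $Spin_{4n+d(d+1)/2}$ give $B_n(m)$ with $m=d+\frac12$, $m=d$ and $m=\frac{2d+1}{4}$. The ratio 2 for
$F_4$ comes from $3A_1\subset E_7$, and the ratio 3 for $G_2$ from $2A_2\subset E_6$. The other ratios
arise by multiplying the short roots by 2 or 3, respectively.

Now let $G$ be a possibly disconnected complex reductive group. A cuspidal quasi-support
$(M,\mc C_v^M,q\mc E)$ consists of a subgroup $M=Z_G(Z(L)^\circ)$ with $L$ a Levi subgroup of $G^\circ$,
the $M$-orbit of a nilpotent $v\in\mf m$, and an irreducible $M$-equivariant cuspidal local system on that
orbit. We assume that $N_G(M)$ stabilizes $q\mc E$. These data define a twisted graded Hecke algebra
$\HH(G,M,q\mc E,r)$ \cite{AMS2,SolKL}. It has $\mf a=X_*(Z(M)^\circ)\otimes\R$ and $W\Gamma=N_G(M)/M$, and
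its parameters depend only on $(G^\circ,L,v)$ and $r$.

For $\lambda\in\mf a$ put $\sigma=\lambda-r\sigma_v$, where $\sigma_v$ is the neutral element of an
$\mf{sl}_2$-triple for $v$ in $\mf m$. Let $C$, $K_{\sigma,-r}$ and $\Xi$ be as in the introduction. We
use the following results of Lusztig and Solleveld.

\begin{thm}\label{thm:geom}
Let $\HH=\HH(G,M,q\mc E,r)$ with $r>0$.
\enuma{
\item \textup{\cite[Theorem 2.5]{SolKL}} $\Mod_\lambda(\HH)$ is equivalent to the category of modules over
$\End^*_{\mc D^b_C(\mf g^{\sigma,-r})}(K_{\sigma,-r})/(\mathbf r+r)$ with generalized central character
$(\sigma,-r)$.
\item \textup{\cite[Theorems 3.2, 4.2, \S3.1 and Proposition B.4]{SolKL}} The standard modules in
$\Mod_\lambda(\HH)$ are the modules $E(\mc O,\mc L)=\mathrm{sgn}^*E_{y,\sigma,-r,\rho}$ with
$(\mc O,\mc L)\in\Xi$. Here $y\in\mc O$ and $\rho$ is the stalk $\mc L_y$.
\item \textup{\cite[Proposition 5.1]{SolKL}} If $\pi(\mc O,\mc L)$ is the irreducible quotient of
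$E(\mc O,\mc L)$, then
\begin{equation}\label{eq:KL}
\big[E(\mc O,\mc L):\pi(\mc O',\mc L')\big]=
\sum\nolimits_i\big[\mc H^i\big(\IC(\mc O',\mc L')\big)\big|_{\mc O}:\mc L\big].
\end{equation}
}
\end{thm}

The passage from $r$ to $-r$ is made by the isomorphism sgn, which fixes $S$ and changes the sign of each
$N_{s_\alpha}$.

\section{Completion at a central character}\label{sec:completion}

This section and the next concern $\HH^\circ$ only. The module $\HH^\circ\otimes_{\C[W]}\mathrm{triv}$ is
the space $S$, on which $S$ acts by multiplication and
\[
N_{s_\alpha}=s_\alpha+k_\alpha\partial_\alpha,\qquad\partial_\alpha=\alpha^{-1}(1-s_\alpha).
\]
Put $e=\prod_{\alpha\in R^+}(\alpha-k_\alpha)\in S$.

\begin{lem}\label{lem:ideal}
This action identifies $\HH^\circ$ with $\{a\in\End_{S^W}(S):a(eS)\subset eS\}$.
\end{lem}
\begin{proof}
We compute in $\C(\mf t)\rtimes W$. The algebra $\End_{S^W}(S)$ is the nil Hecke algebra, that is, the
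free left $S$-module on the operators $\partial_w$ with $w\in W$ \cite{KK}. Write $R_w=R^+\cap-wR^+$.
Modulo terms in $\C(\mf t)v$ with $\ell(v)<\ell(w)$,
\begin{equation}\label{eq:leading}
\partial_w\equiv\pm\Big(\prod_{\alpha\in R_w}\alpha^{-1}\Big)w,\qquad
N_w\equiv\pm\Big(\prod_{\alpha\in R_w}(\alpha-k_\alpha)\Big)\partial_w.
\end{equation}
In particular $\HH^\circ$ acts faithfully. For $\alpha\in\Delta$ the polynomial $e/(\alpha-k_\alpha)$ is
$s_\alpha$-invariant, so $e^{-1}N_{s_\alpha}e=-s_\alpha+k_\alpha\partial_\alpha$. Hence $\HH^\circ$
preserves $eS$.

Conversely, let $a=\sum_vf_v\partial_v$ preserve $eS$, and choose $w$ of maximal length with $f_w\ne0$.
Then $e^{-1}ae$ lies in the nil Hecke algebra and involves the same elements of $W$ as $a$. By
\eqref{eq:leading} its coefficient at $\partial_w$ is
\[
f_w\,\frac{w(e)}{e}=\pm f_w\prod_{\alpha\in R_w}\frac{\alpha+k_\alpha}{\alpha-k_\alpha},
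\]
and this must lie in $S$. The linear factors here are pairwise coprime because $k>0$, so
$\prod_{\alpha\in R_w}(\alpha-k_\alpha)$ divides $f_w$. Subtracting an element of $SN_w$ removes the term
$f_w\partial_w$ and changes only terms of smaller length. By induction $a\in\HH^\circ$.
\end{proof}

\subsection{A category of pairs}\

Fix $\lambda\in\mf a$ and write
\[
R_\lambda=\{\alpha\in R:\alpha(\lambda)=0\},\qquad\Phi=\{\alpha\in R:\alpha(\lambda)=k_\alpha\}.
\]
The stabilizer $W_\lambda$ is the Weyl group of $R_\lambda$, and it permutes $\Phi$. No two elements of
$\Phi$ are proportional. Let $\hat S$ be the completion of $S$ at 0 and put $\hat Z=\hat S^{W_\lambda}$.
The map $f\mapsto f(\lambda+\cdot)$ identifies $\hat Z$ with the completion of $S^W$ at $W\lambda$.

A \emph{pair} is a finitely generated $\hat Z$-module together with a submodule. Morphisms of pairs are
$\hat Z$-linear maps that respect the submodules. Every $\xi\in\mf a$ on which no element of $\Phi$
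vanishes gives a pair
\[
X_\xi=(e_\xi\hat S\subset\hat S),\qquad e_\xi=\prod\nolimits_{\alpha\in\Phi,\ \alpha(\xi)>0}\alpha.
\]
Let $\mc X$ be the full subcategory formed by these finitely many pairs. Let $\Mod\,\mc X$ be the category
of $\C$-linear functors from $\mc X$ to finite dimensional vector spaces.

Let $X$ be the pair obtained by completing $(eS\subset S)$ at $W\lambda$. Completion is flat, so Lemma
\ref{lem:ideal} gives
\[
\hat\HH^\circ:=\hat Z\otimes_{S^W}\HH^\circ=\End(X).
\]

\begin{prop}\label{prop:morita}
The pair $X$ is a direct sum of objects of $\mc X$, in which each object occurs. The functor
\[
V\mapsto\underline V=\Hom(X,-)\otimes_{\hat\HH^\circ}V
\]
is an equivalence $\Mod_\lambda(\HH^\circ)\to\Mod\,\mc X$. If $w\in W$ and $w\xi$ is strictly dominant,
then $\underline V(X_\xi)$ is isomorphic to the generalized weight space $V_{w\lambda}$.
\end{prop}
\begin{proof}
The module underlying $X$ is the direct sum of the completions $\hat S_\mu$ of $S$ at the points
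$\mu\in W\lambda$, and the submodule is $\bigoplus_\mu e\hat S_\mu$. The substitution
\[
\phi_w(f)(x)=f(w\lambda+wx)
\]
is a $\hat Z$-algebra isomorphism $\hat S_{w\lambda}\to\hat S$. It sends $e$ to
\[
\prod\nolimits_{\beta\in w^{-1}R^+}\big(\beta+\beta(\lambda)-k_\beta\big).
\]
The factors with $\beta\notin\Phi$ are units. So if $w\xi$ is strictly dominant, $\phi_w$ identifies the
summand of $X$ at $w\lambda$ with $X_\xi$. Each object of $\mc X$ arises in this way, since $\xi$ may be
taken regular.

As $\Mod_\lambda(\HH^\circ)$ is the category of finite dimensional $\hat\HH^\circ$-modules, the equivalence
follows from Morita theory. The idempotent of the summand at $w\lambda$ projects $V$ onto $V_{w\lambda}$.
\end{proof}

\subsection{Standard modules}\

For $\nu\in\mf a$ we define a category $\mc X_\nu$, with objects $X^\nu_\xi$, in the same way as $\mc X$
but from
\[
W_\lambda\cap W_\nu\qquad\text{and}\qquad\Phi_\nu=\{\alpha\in\Phi:\alpha(\nu)=0\}.
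\]
For small $\epsilon>0$, the polynomial $e_{\nu+\epsilon\xi}$ is the product of the polynomial defining
$X^\nu_\xi$ and of $\prod_{\alpha\in\Phi,\alpha(\nu)>0}\alpha$. The second factor is invariant under
$W_\lambda\cap W_\nu$. Hence there is a functor
\[
\iota_\nu:\mc X_\nu\to\mc X,\qquad X^\nu_\xi\mapsto X_{\nu+\epsilon\xi},
\]
which is the identity on the underlying maps $\hat S\to\hat S$. For $\delta\in\Mod\,\mc X_\nu$, let
$\supp\,\delta\subset\mf a$ be the closure of $\{\xi:\delta(X^\nu_\xi)\ne0\}$. It is a union of closed Weyl
chambers.

Choose $w\in W$ with $w\nu$ dominant, and let $P$ be the set of simple roots that vanish on $w\nu$.
Proposition \ref{prop:morita} for $\HH_P$ at $w\lambda$, transported by $w^{-1}$, gives an equivalence
\begin{equation}\label{eq:levi}
\Mod_{w\lambda}(\HH_P)\cong\Mod\,\mc X_\nu.
\end{equation}

\begin{lem}\label{lem:induction}
\enuma{
\item Under \eqref{eq:levi}, the functor $\ind_{\HH_P}^{\HH^\circ}$ corresponds to the left adjoint
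$\ind_\nu$ of pullback along $\iota_\nu$.
\item Let $V$ correspond to $\delta$, and let $\nu_0\in\mf a$ be fixed by $W_\nu$. The weights of $V$ lie
in $w\nu_0+\mf a_P^-$ if and only if $\langle\lambda-\nu_0,\xi\rangle\le0$ for all $\xi\in\supp\,\delta$.
}
\end{lem}
\begin{proof}
(a) The completion of $\HH_P$ at $W_Pw\lambda$ acts on $\bigoplus_{\mu\in W_Pw\lambda}\hat S_\mu$. We
identify the summands with $\hat S$ by maps $\phi_{uw}$ with $u\in W_P$. Suppose that $\alpha(uw\xi)>0$ for
all $\alpha\in P$. Then $uw(\nu+\epsilon\xi)=w\nu+\epsilon uw\xi$ is strictly dominant. So the summand at
$uw\lambda$ is $X^\nu_\xi$ for $\HH_P$ and $\iota_\nu X^\nu_\xi$ for $\HH^\circ$.

The inclusion $\HH_P\subset\HH^\circ$ does not change the operators on $S$, so on completions it is given
by $\iota_\nu$. Thus pullback along $\iota_\nu$ is restriction to $\HH_P$, followed by projection to
$\Mod_{w\lambda}(\HH_P)$. The left adjoint of that functor is induction.

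(b) Let $D=\{x\in\mf a:\alpha(x)\ge0\text{ for all }\alpha\in P\}$. By Proposition \ref{prop:morita},
$\supp\,\delta$ is the union of the cones $(uw)^{-1}D$, over the $u\in W_P$ for which $uw\lambda$ is a
weight of $V$. We have $uw\lambda-w\nu_0=uw(\lambda-\nu_0)$, and $\mf a_P^-$ is the set of vectors that
pair nonpositively with $D$.
\end{proof}

A \emph{Langlands datum} is a pair $(\nu,\delta)$ with $\nu\in\mf a$ and $\delta\in\Mod\,\mc X_\nu$ simple,
such that
\begin{equation}\label{eq:datum}
\langle\lambda-\nu,\xi\rangle\le0\qquad\text{for all }\xi\in\supp\,\delta.
\end{equation}
Lemma \ref{lem:induction} with $\nu_0=\nu$ gives:

\begin{cor}\label{cor:standard}
The standard modules in $\Mod_\lambda(\HH^\circ)\cong\Mod\,\mc X$ are the objects $\ind_\nu\delta$ with
$(\nu,\delta)$ a Langlands datum. The irreducible tempered modules are those with $\nu=0$.
\end{cor}

\subsection{Matchings}\label{par:matching}\

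Consider a second algebra $\HH(\mf a',R',k')$ and a point $\lambda'\in\mf a'$, with associated set $\Phi'$.
A \emph{matching} is a linear bijection $g:\mf a\to\mf a'$, not necessarily an isometry, such that
\begin{itemize}
\item $gW_\lambda g^{-1}=W'_{\lambda'}$;
\item there is a bijection $\alpha\mapsto\alpha'$ from $\Phi$ to $\Phi'$ with
$\alpha'\circ g\in\R_{>0}\,\alpha$.
\end{itemize}
A matching identifies $\mc X$ with $\mc X'$. By Proposition \ref{prop:morita}, $\Hom(X,X')$ is then an
invertible bimodule for the two completed algebras, and it gives an equivalence
\[
\Mod_\lambda(\HH(\mf a,R,k))\cong\Mod_{\lambda'}(\HH(\mf a',R',k')).
\]
We call $g$ \emph{good} if this equivalence matches standard modules and tempered modules.

We say that $\nu\in\mf a$ and $\nu'\in\mf a'$ are \emph{compatible} if $g$ carries $W_\lambda\cap W_\nu$ to
$W'_{\lambda'}\cap W'_{\nu'}$, and if $\alpha(\nu)$ and $\alpha'(\nu')$ have the same sign ($+$, $-$ or 0)
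for all $\alpha\in\Phi$. In that case, directly from the definitions,
\begin{equation}\label{eq:compatible}
\mc X_\nu=\mc X'_{\nu'},\qquad\iota_\nu=\iota_{\nu'},\qquad\ind_\nu=\ind_{\nu'}.
\end{equation}
So to show that a matching is good, it remains to control the inequalities \eqref{eq:datum}.

\section{Change of parameters}

\subsection{Type $B_n$}\

Consider $B_n(m)$ as in \eqref{eq:Bn}, with the standard inner product on $\R^n$.

\begin{lem}\label{lem:half}
Let $\eta,\nu\in\R^n$ with $W_\eta\subset W_\nu$. Suppose that $\delta\in\Mod\,\mc X_\eta$ is nonzero and
that $\langle\lambda-\nu,\cdot\rangle\le0$ on $\supp\,\delta$. Then $\lambda_i-\nu_i\in\frac12\Z$ for every
$i$ with $\eta_i\ne0$.
\end{lem}
\begin{proof}
Choose $w$ and $P$ for $\eta$ as in \eqref{eq:levi}, and let $V$ be the $\HH_P$-module corresponding to
$\delta$. Its weights lie in $w\nu+\mf a_P^-$ by Lemma \ref{lem:induction}.b. Translation by the
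$W_P$-fixed vector $w\nu$ is an automorphism of $\HH_P$. It turns $V$ into a module with weights in
$\mf a_P^-\cap W_Pw(\lambda-\nu)$.

The algebra $\HH_P$ is a tensor product of graded Hecke algebras for groups $GL_d$, with parameter 1, and
of at most one algebra of type $B$. The $GL_d$-factors account for the coordinates in which $w\eta$ is
nonzero. The restriction of our module to such a factor is tempered. An irreducible tempered module for
$GL_d$ with real weights has central character $h/2$, where $h$ is the neutral element of an
$\mf{sl}_2$-triple in $\mf{gl}_d$, see \cite{Lus3} or \cite[Theorem 3.4]{SolKL}. So the coordinates in
question lie in $\frac12\Z$. Since $w$ is a signed permutation, the lemma follows.
\end{proof}

\begin{prop}\label{prop:B}
Let $m\notin\frac12\Z$, and let $m'\in\frac14+\frac12\Z$ lie in the same connected component of
$\R\setminus\frac12\Z$ as $m$. For every $\lambda\in\R^n$ there is a $\lambda'\in\R^n$ such that the
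identity is a good matching from $(B_n(m),\lambda)$ to $(B_n(m'),\lambda')$.
\end{prop}
\begin{proof}
The group generated by $x\mapsto-x$ and $x\mapsto x+1$ acts on $\R$ with fundamental domain $[0,\frac12]$.
Extending a suitable homeomorphism of that interval, we find an increasing homeomorphism $\psi$ of $\R$
with
\[
\psi(-x)=-\psi(x),\qquad\psi(x+1)=\psi(x)+1,\qquad\psi(m)=m'.
\]
For $t\in[0,1]$, the map $\psi_t=(1-t)\,\mathrm{id}+t\psi$ is again an increasing homeomorphism that
satisfies the first two identities. It fixes $\frac12\Z$ pointwise. Put
\[
m(t)=\psi_t(m),\qquad\lambda(t)=(\psi_t(\lambda_1),\ldots,\psi_t(\lambda_n)),\qquad\lambda'=\lambda(1).
\]
For $c\in\{0,1\}$, an equation $\pm\lambda_i\pm\lambda_j=c$ holds if and only if it holds for $\lambda(t)$.
Likewise $\pm\lambda_i\in\{0,m\}$ corresponds to $\pm\lambda(t)_i\in\{0,m(t)\}$, with 0 corresponding to 0.
Hence the sets $R_\lambda$ and $\Phi$ for $(B_n(m(t)),\lambda(t))$ do not depend on $t$, and the identity is
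a matching.

\emph{Moving a Langlands datum.} Let $(\nu,\delta)$ be a Langlands datum at $t=0$ and put
$I=\{i:\nu_i\ne0\}$. Lemma \ref{lem:half} with $\eta=\nu$ shows that $d_i:=\lambda_i-\nu_i$ lies in
$\frac12\Z$ for $i\in I$. Define
\[
\nu(t)_i=\psi_t(\lambda_i)-d_i\quad(i\in I),\qquad\nu(t)_i=0\quad(i\notin I).
\]
Since $\psi_t$ is increasing and fixes $d_i$, the sign of $\nu(t)_i$ equals that of $\nu_i$.

Let $\alpha\in R_\lambda\cup\Phi$. If $\alpha$ involves two coordinates from $I$, then $\alpha(\lambda(t))$
is constant, and therefore so is $\alpha(\nu(t))$. Otherwise $\alpha(\nu(t))$ equals 0 or $\pm\nu(t)_i$ for
a fixed $i$. In all cases its sign is constant. As $W_\lambda\cap W_\nu$ is generated by the reflections it
contains, $\nu(t)$ is compatible with $\nu$.

\emph{The inequalities persist.} The vector $\theta(t)=\lambda(t)-\nu(t)$ has coordinates $d_i$ for
$i\in I$ and $\psi_t(\lambda_i)$ for $i\notin I$. Let
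\[
T=\{t\in[0,1]:\langle\theta(t),\cdot\rangle\le0\text{ on }\supp\,\delta\}.
\]
This set is closed and contains 0. We claim that it is open in $[0,1]$. Each closed Weyl chamber is
spanned by vectors in $\{0,\pm1\}^n$. So it suffices to test the inequality on the finitely many
$\xi\in\supp\,\delta\cap\{0,\pm1\}^n$. Let $t\in T$. Strict inequalities remain true near $t$, so consider
a $\xi$ with $\langle\theta(t),\xi\rangle=0$.

Put $\eta=\nu(t)+\epsilon\xi$ with $\epsilon>0$ small, so that $W_\eta=W_{\nu(t)}\cap W_\xi$. Let $\delta'$
be the pullback of $\delta$ along the functor
\[
\mc X_\eta\to\mc X_{\nu(t)}=\mc X_\nu,\qquad X^\eta_\zeta\mapsto X^\nu_{\xi+\epsilon'\zeta}
\qquad(\epsilon'>0\text{ small}),
\]
which is defined like $\iota_\xi$. Then $\delta'\ne0$, because $\xi\in\supp\,\delta$. If
$\delta'(X^\eta_\zeta)\ne0$, then $\xi+\epsilon'\zeta\in\supp\,\delta$, and hence
$\langle\theta(t),\zeta\rangle\le0$.

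So Lemma \ref{lem:half} applies to $m(t)$, $\lambda(t)$, $\eta$, $\nu(t)$ and $\delta'$. It gives
$\psi_t(\lambda_i)\in\frac12\Z$ for every $i\notin I$ with $\xi_i\ne0$. For such $i$ we get
$\lambda_i\in\frac12\Z$, so $\psi_s(\lambda_i)$ does not depend on $s$. Thus
$\langle\theta(s),\xi\rangle=0$ for all $s\in[0,1]$, which proves the claim.

We conclude that $T=[0,1]$, so $(\nu(1),\delta)$ is a Langlands datum for $(B_n(m'),\lambda')$. Moreover
$\nu(1)=0$ if and only if $\nu=0$. By \eqref{eq:compatible} and Corollary \ref{cor:standard}, the
equivalence sends every standard module to a standard module, and it respects temperedness of the
irreducible quotient. On both sides the standard modules are in bijection with the irreducible ones, so
the matching is good.
\end{proof}

\subsection{Type $G_2$}\

In this paragraph $\dim\mf a=2$. For $\alpha\in\Phi$, let $\nu_\alpha=\lambda-k_\alpha\alpha^\vee/2$ be the
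orthogonal projection of $\lambda$ to $\ker\alpha$.

\begin{lem}\label{lem:ranktwo}
Let $g$ be a matching in dimension two, with $\lambda\ne0$ and $\lambda'\ne0$. If
$g(\nu_\alpha)\in\R_{>0}\,\nu'_{\alpha'}$ for all $\alpha\in\Phi$, then $g$ is good.
\end{lem}
\begin{proof}
We list the Langlands data $(\nu,\delta)$ with $\nu\ne0$. At most two roots $\pm\alpha$ vanish on $\nu$.

Suppose that $\Phi_\nu$ is empty. Then $\mc X_\nu$ has one object, whose endomorphisms form a matrix
algebra over a local ring. So there is a unique simple $\delta$, and its support is $\mf a$. Condition
\eqref{eq:datum} says that $\nu=\lambda$.

Otherwise $\Phi_\nu=\{\alpha\}$ and $W_\lambda\cap W_\nu$ is trivial. Then $\Mod\,\mc X_\nu$ has two simple
objects, the trivial and the Steinberg module of a rank one algebra. Their supports are the half-planes
$\alpha\ge0$ and $\alpha\le0$. Condition \eqref{eq:datum} says that $\nu=\nu_\alpha$ and that $\delta$ is
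supported on $\alpha\le0$.

So there is one datum for $\lambda$ and one for each nonzero $\nu_\alpha$. The points $\lambda$ and
$\lambda'$ are compatible by definition, and $\nu_\alpha$ is compatible with $\nu'_{\alpha'}$ by assumption.
By \eqref{eq:compatible} the standard modules with $\nu\ne0$ correspond. The remaining standard modules are
the irreducible modules that are not quotients of these, so they correspond as well.
\end{proof}

\begin{prop}\label{prop:G}
Let $R$ have type $G_2$, with arbitrary positive parameters, and let $\lambda\in\mf a$. There is a good
matching with some $(\HH(\mf a',R',k'),\lambda')$, where $R'$ is $B_2$ or $G_2$ and $(R',k')$ is of
geometric type.
\end{prop}
\begin{proof}
If $\lambda=0$, take $R'=R$, $k'=1$, $\lambda'=0$ and $g=\mathrm{id}$. On both sides there is a single
irreducible module, and it is tempered. In the other cases we apply Lemma \ref{lem:ranktwo}.

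\emph{Suppose that $\lambda$ is regular.} The difference of two distinct roots of equal length in $G_2$ is
a multiple of a root. So $\Phi$ contains at most one root of each length. Every root is orthogonal to
another root, so $\nu_\alpha\ne0$ for $\alpha\in\Phi$.

If $\Phi=\{\alpha,\beta\}$, write $\lambda=a\alpha^\vee+b\beta^\vee$. Then $\beta(\nu_\alpha)$ has the sign
of $b$ and $\alpha(\nu_\beta)$ has the sign of $a$. Neither is zero. They are not both negative, because
$\langle\lambda,\lambda\rangle$, $\langle\lambda,\alpha^\vee\rangle$ and $\langle\lambda,\beta^\vee\rangle$
are all positive. Up to exchanging $\alpha$ and $\beta$, this leaves four cases:
\[
\begin{array}{l|c|c|l}
\Phi & (R',k') & \lambda' & \Phi'\\ \hline
\emptyset & B_2(1) & (2,4) & \emptyset\\
\{\alpha\} & B_2(1) & (1,3) & \alpha'=x_1\\
\{\alpha,\beta\},\ a>0,\ b>0 & B_2(1) & (2,1) & \alpha'=x_1-x_2,\ \beta'=x_2\\
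\{\alpha,\beta\},\ a>0>b & B_2(2) & (1,2) & \alpha'=x_2,\ \beta'=x_2-x_1
\end{array}
\]
Each $\lambda'$ is regular. In the first row any $g$ will do. In the second we require
$\alpha'\circ g=\alpha$ and $g(\nu_\alpha)=\nu'_{\alpha'}$. In the last two rows we define $g$ by
$\alpha'\circ g=\alpha$ and $\beta'\circ g=\beta$. The vectors $\nu'_{\alpha'}$ and $\nu'_{\beta'}$ are
$(\frac32,\frac32)$ and $(2,0)$ in the third row, and $(1,0)$ and $(\frac32,\frac32)$ in the fourth. So
$\beta'(\nu'_{\alpha'})$ has the sign of $b$ and $\alpha'(\nu'_{\beta'})$ has the sign of $a$. That is the
condition of Lemma \ref{lem:ranktwo}.

\emph{Suppose that $R_\lambda=\{\pm\beta\}$.} The roots that are positive on $\lambda$ make angles $0$,
$\pm30^\circ$ and $\pm60^\circ$ with $\lambda$, and $\Phi$ is stable under $s_\beta$. The roots at angles
$0$ and $60^\circ$ have equal length but different values on $\lambda$, so they are not both in $\Phi$. This
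leaves the following sets of angles:
\[
\begin{array}{l|c|c|l}
\text{angles in }\Phi & (R',k') & \lambda' & \Phi'\\ \hline
\text{none} & B_2(1) & (2,2) & \emptyset\\
0 & B_2(1) & (\frac12,\frac12) & x_1+x_2\\
\pm30^\circ\text{ or }\pm60^\circ & B_2(1) & (1,1) & x_1,\ x_2\\
0,\pm30^\circ & B_2(\frac12) & (\frac12,\frac12) & x_1,\ x_2,\ x_1+x_2\\
\pm30^\circ,\pm60^\circ & G_2,\ k'=1 & \alpha_s=0,\ \alpha_l=1 & \alpha_l+j\alpha_s\ (0\le j\le3)
\end{array}
\]
Here $\alpha_s$ and $\alpha_l$ are the short and the long simple root. In each row
$R'_{\lambda'}=\{\pm\beta'\}$ for a root $\beta'$. Define $g$ by $g(\lambda)=\lambda'$ and
$g(\beta^\vee)=c\,\beta'^\vee$ with $c>0$, so that $gs_\beta g^{-1}=s_{\beta'}$. In the first two rows any
$c$ gives a matching. In the next two there is one symmetric pair of rays to be matched, and that
determines $c$. In the last row the angles agree, and we choose $c$ so that $g$ is a similarity.

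If $\alpha\in\Phi$ has angle 0, then $\nu_\alpha$ and $\nu'_{\alpha'}$ are both zero. Otherwise
$\beta(\nu_\alpha)=-k_\alpha\beta(\alpha^\vee)/2$ is nonzero and has the sign of $-\alpha(\beta^\vee)$. The
same holds with primes, and $\alpha'(\beta'^\vee)$ has the sign of $\alpha(\beta^\vee)$. Thus
$g(\nu_\alpha)$ and $\nu'_{\alpha'}$ lie on the line $\ker\alpha'$ and on the same side of $\ker\beta'$.
Again Lemma \ref{lem:ranktwo} applies.
\end{proof}

\section{Geometric realization of 2-cocycles}

We return to $\HH=\HH^\circ\rtimes\C[\Gamma,\natural]$. Following Schur, we trade the cocycle for a
character of a central extension. We then build that character into the cuspidal local system.

\begin{thm}\label{thm:cocycle}
Suppose that every component $(R_j,k)$ is of geometric type, and let $r>0$. There exist a complex reductive
group $G$, a cuspidal quasi-support $(M,\mc C_v^M,q\mc E)$ with $q\mc E$ stable under $N_G(M)$, and an
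isomorphism
\[
\HH\cong\HH(G,M,q\mc E,r).
\]
It is induced by a linear bijection $\mf a\to X_*(Z(M)^\circ)\otimes\R$, and it preserves standard and
tempered modules.
\end{thm}
\begin{proof}
Choose $(G_j,L_j,\mc E_j)$ as in Paragraph \ref{par:geometric}, with the same data and rescalings for all
components in one $\Gamma$-orbit. For simply laced $R_j$ we take $G_j$ simply connected and pinned, with
$L_j$ its maximal torus and $\mc E_j$ trivial. Let $T_0$ be the torus whose cocharacter lattice is a
$\Gamma$-stable lattice in $\mf a^W$. Put
\[
G^\circ=T_0\times\prod\nolimits_jG_j,\qquad L=T_0\times\prod\nolimits_jL_j,\qquad\mc E=\boxtimes_j\mc E_j.
\]
Then $\HH^\circ\cong\HH(G^\circ,L,\mc E,r)$, via a linear map that preserves the Weyl group and the
dominant chamber. Let $Q^\circ$ be the parabolic subgroup with Levi factor $L$ determined by $\Delta$.

We let $\Gamma$ act on $T_0$ through the lattice, and on the simply laced factors by the isomorphisms that
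preserve the pinnings. The other $R_j$ have no diagram automorphisms, and $\Gamma$ just permutes the
corresponding identical factors $G_j$. This action on $G^\circ$ stabilizes $L$, $Q^\circ$ and the orbit that
carries $\mc E$. It induces the given action on $\mathrm{Lie}(Z(L))=\mf t$. As the nontrivial $\mc E_j$ are
only permuted, $\mc E$ extends to an $L\rtimes\Gamma$-equivariant local system $\tilde{\mc E}$.

Up to a coboundary, $\natural$ takes values in a finite subgroup $A\subset\C^\times$. It then defines a
central extension
\[
1\to A\to\tilde\Gamma\to\Gamma\to1,
\]
with lifts that satisfy $\tilde\gamma_1\tilde\gamma_2=\natural(\gamma_1,\gamma_2)\,\widetilde{\gamma_1\gamma_2}$.
Let $\chi$ be the inclusion of $A$ in $\C^\times$, and define
\[
G=G^\circ\rtimes\tilde\Gamma,\qquad M=L\times A,\qquad q\mc E=\mc E\boxtimes\chi.
\]
An element of $G$ that centralizes $Z(L)^\circ$ lies in $N_G(L)=N_{G^\circ}(L)\rtimes\tilde\Gamma$. This
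group acts on $\mf t$ through $N_G(L)/M=W\rtimes\Gamma$, and that action is faithful. Hence
$M=Z_G(Z(L)^\circ)$, and we have a cuspidal quasi-support. The group $N_G(M)=N_G(L)$ stabilizes $q\mc E$,
because $N_{G^\circ}(L)$ stabilizes every cuspidal local system for $L$ \cite{Lus1}, $\Gamma$ stabilizes
$\mc E$ and $A$ is central in $G$. Therefore
\[
\HH(G,M,q\mc E,r)\cong\HH^\circ\rtimes\C[\Gamma,\natural_{q\mc E}].
\]

It remains to compute $\natural_{q\mc E}$. We recall its construction from \cite[\S4--5]{AMS1} and
\cite[\S4]{AMS2}. For each $\gamma\in\Gamma$ one chooses a representative $\dot\gamma\in N_G(Q^\circ,M)$ and
an isomorphism of equivariant local systems $b_\gamma:q\mc E\to\mathrm{Ad}(\dot\gamma)^*q\mc E$. The
composite of $b_{\gamma_1}$ and $b_{\gamma_2}$ is compared with $b_{\gamma_1\gamma_2}$ by means of the
$M$-equivariant structure. They differ by a scalar, and these scalars form the cocycle.

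We take $\dot\gamma=\tilde\gamma$ and the $b_\gamma$ supplied by $\tilde{\mc E}$. These are multiplicative on
the underlying local system $\mc E$. The only discrepancy is therefore the action on $q\mc E$ of
$\natural(\gamma_1,\gamma_2)\in A\subset M$, which is given by $\chi$. So $\natural_{q\mc E}$ is cohomologous
to $\natural$ or to $\natural^{-1}$, depending on the order of composition. In the second case we replace
$\chi$ by $\chi^{-1}$. Cohomologous cocycles give algebras that are isomorphic by a rescaling of the
$N_\gamma$.
\end{proof}

\section{The Kazhdan--Lusztig formula}

\subsection{Twisted graded Hecke algebras}\

\begin{thm}\label{thm:hecke}
Let $\HH$ be as in Paragraph \ref{par:algebras}, and assume that its components of type $F_4$ are of
geometric type. For all $\lambda\in\mf a$ and $r>0$ there exist a geometric algebra, a real point
$\lambda'$ and an equivalence
\[
\Mod_\lambda(\HH)\cong\Mod_{\lambda'}\big(\HH(G,M,q\mc E,r)\big)
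\]
that matches standard modules and tempered modules. Consequently the multiplicities of irreducible modules
in standard modules of $\Mod_\lambda(\HH)$ are given by \eqref{eq:KL}.
\end{thm}
\begin{proof}
\emph{Reduction to $\Gamma=\Gamma_\lambda$.} We may take $\lambda$ dominant. Then $\Gamma_\lambda$ is the
stabilizer of $W\lambda$ in $\Gamma$. Under $S^W$, a module in $\Mod_\lambda(\HH)$ splits into summands
indexed by $\Gamma/\Gamma_\lambda$, and the $N_\gamma$ permute these transitively. So induction is an
equivalence
\[
\Mod_\lambda\big(\HH^\circ\rtimes\C[\Gamma_\lambda,\natural]\big)\to\Mod_\lambda(\HH).
\]
It respects temperedness because $\Gamma$ stabilizes $\mf a_\Delta^-$, and standard modules by Lemma
\ref{lem:clifford}. From now on $\Gamma$ fixes $\lambda$.

\emph{Replacing the components.} Let $\lambda_j$ be the component of $\lambda$ in $\mf a_j$. If $(R_j,k)$ is
not of geometric type, then $R_j$ is $B_n$, $C_n$ or $G_2$. Proposition \ref{prop:B} or \ref{prop:G} provides
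a good matching with data $(\mf a'_j,R'_j,k',\lambda'_j)$ of geometric type. As in Paragraph
\ref{par:matching} it gives an invertible bimodule $B_j$ for the completed algebras.

Such an $R_j$ has no diagram automorphisms, so its stabilizer in $\Gamma$ acts trivially on $\mf a_j$. Thus
$\Gamma$ identifies the data $(\mf a_j,R_j,k,\lambda_j)$ in one orbit canonically with each other, and we
make the same replacement for all of them. We keep the other factors of \eqref{eq:factors}, including
$\mc O(\mf t^W)$. For these we let $B_j$ be the completed factor itself.

We obtain an algebra $\HH'^\circ$ all of whose components are of geometric type, and a point $\lambda'$. The
group $\Gamma$ acts on the new data as required in Paragraph \ref{par:algebras}, and it fixes $\lambda'$.
Put $\HH'=\HH'^\circ\rtimes\C[\Gamma,\natural]$.

The completed tensor product $B$ of the $B_j$ is an invertible bimodule for $\hat\HH'^\circ$ and
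$\hat\HH^\circ$. It gives an equivalence
\[
\mc F^\circ=B\otimes_{\hat\HH^\circ}-\;:\;\Mod_\lambda(\HH^\circ)\to\Mod_{\lambda'}(\HH'^\circ).
\]
The standard modules of \eqref{eq:factors} are the outer tensor products of standard modules of the
factors, and likewise for irreducible tempered modules. Hence $\mc F^\circ$ matches standard modules and
tempered modules.

\emph{Restoring $\Gamma$.} The group $\Gamma$ acts on $B$, by permuting the identical factors $B_j$ and by
its given action on the unchanged factors. This is compatible with its actions on the two algebras. For
$V\in\Mod_\lambda(\HH)$ the formula
\[
N_\gamma(b\otimes v)=\gamma(b)\otimes N_\gamma v
\]
therefore makes $B\otimes_{\hat\HH^\circ}V$ into an $\HH'$-module. The same construction with the inverse
bimodule shows that we get an equivalence $\mc F:\Mod_\lambda(\HH)\to\Mod_{\lambda'}(\HH')$.

Restriction to $\HH^\circ$ and $\HH'^\circ$ intertwines $\mc F$ with $\mc F^\circ$, so $\mc F$ respects
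temperedness. Passing to left adjoints gives
\[
\mc F\circ\ind_{\HH^\circ}^{\HH}\cong\ind_{\HH'^\circ}^{\HH'}\circ\mc F^\circ.
\]
By Lemma \ref{lem:clifford}, $\mc F$ matches the standard modules. Finally apply Theorem \ref{thm:cocycle}
to $\HH'$, and then Theorem \ref{thm:geom}.
\end{proof}

\begin{rem}
For other parameters on a component $R_j=F_4$, the theorem can fail at most when $\lambda_j$ is one of the
finitely many points for which $(R_\lambda\cup\Phi)\cap R_j$ spans $\mf a_j^*$. Indeed, otherwise we may
first replace $R_j$ by the set of roots in that span, a root system of rank at most three. The identity is
a good matching, because Langlands data depend only on $W_\lambda$, $\Phi$, $\lambda$ and the inner product.
We do not know whether the remaining points have a geometric model. They do not occur for $p$-adic groups.
\end{rem}

\subsection{Reductive $p$-adic groups}\

Let $\mc M$ be a Levi subgroup of a connected reductive $F$-group $\mc G$, and put
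$\mf a=\Hom(\mc M(F),\R)$. Every irreducible supercuspidal representation of $\mc M(F)$ has the form
$\omega=\tau\otimes\exp(\lambda)$ with $\tau$ unitary and $\lambda\in\mf a$. As usual, a standard
representation is the normalized parabolic induction of an irreducible tempered representation twisted by a
strictly positive unramified character.

The Bernstein component of $\tau$ has a reduced root system $\Sigma\subset\mf a^*$. Its parameters
$q_\alpha>1$ and $q_{\alpha*}\ge1$ describe the poles of Harish-Chandra's $\mu$-functions. One has
$q_{\alpha*}=1$ unless $\alpha$ is a short root in a component of type $B_n$ with $n\ge1$
\cite[\S1]{SolPar}. We need two results of Solleveld.

\begin{thm}\label{thm:input}
\enuma{
\item \textup{\cite[Corollary 8.1 and \S9]{SolEnd}, \cite{SolSub}} There are a twisted graded Hecke algebra
$\HH_\tau$ on $\mf a$ and an equivalence
\[
\Rep_{\rm fl}(\mc G(F))^{\tau\otimes\exp(\lambda)}\cong\Mod_\lambda(\HH_\tau^{op}).
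\]
It is compatible with parabolic induction and temperedness, and it matches standard representations with
standard modules. The group $W\Gamma$ is the stabilizer of $\tau$ in $N_{\mc G(F)}(\mc M(F))/\mc M(F)$. The
root system $R$ consists of the roots in $\Sigma$ whose $\mu$-function vanishes at $\tau$. Each $k_\alpha$
is positive and equals $\log q_\alpha$ or $\log q_{\alpha*}$.
\item \textup{\cite[Theorem F and Table 1]{SolPar}} On every component of $\Sigma$ of type $F_4$, the pair
$(\log q_{\rm long},\log q_{\rm short})$ is proportional to $(1,1)$, $(2,1)$, $(1,2)$ or $(4,1)$.
}
\end{thm}

The group $N_{\mc G(F)}(\mc M(F))/\mc M(F)$ acts faithfully on $\mf a$ and preserves the lattice
$\Hom(\mc M(F),\Z)$. The map $N_w\mapsto N_w^{-1}$, with the identity on $S$, identifies $\HH_\tau^{op}$ with
the algebra for the inverse cocycle. So $\HH_\tau^{op}$ is an algebra as in Paragraph \ref{par:algebras}.

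\begin{thm}\label{thm:padic}
Let $F$, $\mc G$ and $\omega$ be arbitrary, and put $r=\log(q_F)/2$. There exist a geometric algebra, a real
point $\lambda'$ and an equivalence
\[
\Rep_{\rm fl}(\mc G(F))^\omega\cong\Mod_{\lambda'}\big(\HH(G,M,q\mc E,r)\big)
\]
that matches standard objects and tempered objects. Theorem \ref{thm:A} holds with
$\sigma=\lambda'-r\sigma_v$.
\end{thm}
\begin{proof}
Let $R_j$ be a component of type $F_4$ in the root system of $\HH_\tau$. It lies in a component of $\Sigma$
with two root lengths in the ratio $\sqrt2$. That component is not $B_n$ or $C_n$, since there the roots of
one of the two lengths are pairwise orthogonal or proportional. So $R_j$ is a full component of $\Sigma$, and
$k_\alpha=\log q_\alpha$ on it. By Theorem \ref{thm:input}.b,
\[
k(\mathrm{short})/k(\mathrm{long})\in\{1,\tfrac12,2,\tfrac14\}.
\]
Thus Theorem \ref{thm:hecke} applies to $\HH_\tau^{op}$. Compose its equivalence with that of Theorem
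\ref{thm:input}.a. Parts (a) and (b) of Theorem \ref{thm:A} then follow from Theorem \ref{thm:geom}.
\end{proof}

When the parameters are known, a single geometric algebra serves for all $\lambda$.

\begin{cor}\label{cor:literal}
Suppose that the Bernstein component of $\tau$ satisfies Lusztig's conjecture
\cite[Conjecture A]{SolPar}. Then $\HH_\tau^{op}\cong\HH(G,M,q\mc E,r)$ for some cuspidal quasi-support.
\end{cor}
\begin{proof}
By Theorem \ref{thm:cocycle} it suffices to check that each component $R_j$ that is not simply laced is of
geometric type. We use the list of parameters in \cite[Table 1]{SolPar}.

In a component of $\Sigma$ of type $B_n$ or $C_n$, rescale the roots as in \eqref{eq:Bn}. Up to a common
factor, the list gives $k(x_i\pm x_j)\in\{1,2\}$ and $k(x_i)\in\frac12\Z$, so $m\in\frac14\Z$. For $F_4$ and
$G_2$ it gives exactly the ratios of Paragraph \ref{par:geometric}. The subsystems of $F_4$ of type $B_n$ or
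$C_n$ then have $m\in\{\frac14,\frac12,1,2\}$.
\end{proof}

\end{document}
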